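\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Approximation properties of $\beta$-expansions in every base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $\beta\in(1,2)$, a level $n$ sum is a number $\sum_{i=1}^{n}\epsilon_{i}\beta^{-i}$ with digits $\epsilon_{i}\in\{0,1\}$. Let $W_{\beta}(\alpha)$ consist of those $x$ which, for infinitely many $n$, exceed a level $n$ sum by at most $2^{-\alpha n}$. Persson and Reeve showed that sets of this kind have Hausdorff dimension $1/\alpha$ for almost every $\beta$. We prove that for \emph{every} $\beta\in(1,2)$
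$$\lim_{\alpha\to\infty}\alpha\cdot\dim_{H}W_{\beta}(\alpha)=\log_{2}\rho_{\beta},$$
with a stretched exponential error term, where $\rho_{\beta}$ is the growth rate of the number of level $n$ sums.

The main step is a form of Garsia's separation lemma which needs no arithmetic hypothesis. If $\beta$ is transcendental and $\varepsilon>0$, then there is a $C$ such that, for infinitely many $n$, one can find $(2-\varepsilon)^{n}$ level $n$ sums that are pairwise $C^{-n}$ apart. We prove this in an entropy form, which strengthens Varj\'u's theorem on Bernoulli convolutions with transcendental parameter. The proof combines the reverse Minkowski theory of lattices, the solution of Bourgain's slicing problem, and a bound for resultants in terms of Toeplitz determinants.
\end{abstract}

\maketitle

\section{Introduction}
Fix $\beta\in(1,2)$, and write $\lambda:=1/\beta$ and $I_{\beta}:=[0,\frac{1}{\beta-1}]$. Each $x\in I_{\beta}$ has a \emph{$\beta$-expansion} $x=\sum_{i=1}^{\infty}\epsilon_{i}\beta^{-i}$ with digits in $\{0,1\}$. Truncating it after $n$ terms gives an element $y$ of the set of \emph{level $n$ sums}
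$$L_{n}:=\Big\{\sum_{i=1}^{n}\frac{\epsilon_{i}}{\beta^{i}}:(\epsilon_{i})_{i=1}^{n}\in\{0,1\}^{n}\Big\},$$
and this $y$ satisfies
\begin{equation}
\label{prefix}
0\leq x-y\leq\frac{1}{\beta^{n}(\beta-1)}.
\end{equation}
Since $L_{n}$ can have as many as $2^{n}$ elements, one hopes for much better approximations than (\ref{prefix}). To measure them, Baker \cite{Baker} associated to a function $\Psi:\mathbb{N}\to\mathbb{R}_{\geq0}$ the set
$$W_{\beta}(\Psi):=\bigcap_{m=1}^{\infty}\bigcup_{n=m}^{\infty}\bigcup_{y\in L_{n}}[y,y+\Psi(n)].$$
We write $W_{\beta}(\alpha)$ for this set when $\Psi(n)=2^{-\alpha n}$, and $K_{\beta}(\alpha)$ for the larger set obtained by using the intervals $[y-2^{-\alpha n},y+2^{-\alpha n}]$.

The size of these sets depends on how well the level $n$ sums are separated. Baker proved an analogue of Khintchine's theorem for $W_{\beta}(\Psi)$ when $\beta$ is a Garsia number. For such $\beta$, a lemma of Garsia \cite{Gar} keeps the level $n$ sums at distance $c2^{-n}$ from one another. For a general $\beta$ there is no such lemma. Our purpose is to provide a substitute that is valid in every base, and to deduce an asymptotic analogue of the Jarn\'ik--Besicovitch theorem.

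The sequence $|L_{n}|$ is submultiplicative, so we may define
$$\rho_{\beta}:=\lim_{n\to\infty}|L_{n}|^{1/n}=\inf_{n\geq1}|L_{n}|^{1/n}\in[\beta,2].$$
We say that $\beta$ has \emph{exact overlaps} if it is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This happens precisely when $\rho_{\beta}<2$. The natural covers show that
\begin{equation}
\label{upper}
\dim_{H}W_{\beta}(\alpha)\leq\dim_{H}K_{\beta}(\alpha)\leq\frac{\log_{2}\rho_{\beta}}{\alpha}.
\end{equation}
One expects exact overlaps to be the only obstruction to the typical value $1/\alpha$.

\begin{conjecture}
\label{conjecture}
If $\beta\in(1,2)$ has no exact overlaps, then $\dim_{H}W_{\beta}(\alpha)=1/\alpha$ for all $\alpha\geq1$.
\end{conjecture}

We do not prove Conjecture \ref{conjecture} in full. Our main result shows that, in every base, (\ref{upper}) is sharp up to an error smaller than any power of $1/\alpha$.

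\begin{thm}
\label{main theorem}
There is an absolute constant $C$ such that for every $\beta\in(1,2)$ and every $\alpha\geq1$
$$\log_{2}\rho_{\beta}-\frac{C}{\log\beta}\,\beta^{-\alpha^{1/4}/15}\leq\alpha\cdot\dim_{H}W_{\beta}(\alpha)\leq\alpha\cdot\dim_{H}K_{\beta}(\alpha)\leq\log_{2}\rho_{\beta}.$$
In particular, $\alpha\cdot\dim_{H}W_{\beta}(\alpha)\to1$ as $\alpha\to\infty$ if and only if $\beta$ has no exact overlaps.
\end{thm}

Theorem \ref{main theorem} rests on the following separation theorem. Let $\xi_{0},\xi_{1},\ldots$ be independent and uniformly distributed on $\{0,1\}$, and put $X_{n}:=\sum_{i=0}^{n-1}\xi_{i}\lambda^{i}$. The values of $\lambda X_{n}$ are the level $n$ sums. For $r>0$ let $H_{n}(r)$ be the Shannon entropy of $\lfloor X_{n}/r\rfloor$. It is at most $n\log2$. We write $M(\cdot)$ for the Mahler measure.

\begin{thm}
\label{separation theorem}
There is an absolute constant $C_{1}$ with the following property. Let $\beta\in(1,2)$ and $s\geq1$, and put
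$$T:=\frac{10^{4}s^{4}}{(\log\beta)^{3}},\qquad\varepsilon:=C_{1}e^{-s}.$$
Suppose that $\beta$ is transcendental, or is algebraic with $M(\beta)>e^{s}$. Then there are infinitely many $n$ for which
$$H_{n}(e^{-Tn})\geq(\log2-\varepsilon)n$$
and $L_{n}$ contains at least $2^{n}e^{-\varepsilon n}$ points that are pairwise more than $e^{-Tn}$ apart.
\end{thm}

The bases excluded here are those to which Garsia's argument applies with a bounded constant, see (\ref{Liouville}) below. We therefore obtain a statement with no exceptions.

\begin{cor}
\label{Garsia corollary}
For all $\delta,\varepsilon\in(0,1)$ there exists $C>1$ such that the following holds for every $\beta\in[1+\delta,2)$. For infinitely many $n$, the set $L_{n}$ contains at least $(\rho_{\beta}-\varepsilon)^{n}$ points that are pairwise more than $C^{-n}$ apart.
\end{cor}

\begin{remark}
The constant in Corollary \ref{Garsia corollary} does not depend on any Diophantine property of $\beta$. For transcendental $\beta$ no transcendence measure is needed. For algebraic $\beta$ the constant is independent of the degree and the height, whereas Garsia's argument gives a constant of size $M(\beta)$.
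\end{remark}

For algebraic $\beta$ and large $\alpha$ the error term in Theorem \ref{main theorem} vanishes. This is a much more elementary fact, which we need in the proof.

\begin{thm}
\label{algebraic theorem}
If $\beta\in(1,2)$ is algebraic and $2^{\alpha}\geq M(\beta)$, then $\dim_{H}W_{\beta}(\alpha)=\alpha^{-1}\log_{2}\rho_{\beta}$.
\end{thm}

Section \ref{preliminaries} collects background material. We prove Theorem \ref{separation theorem} in Section \ref{separation section}, and Theorems \ref{main theorem} and \ref{algebraic theorem} in Section \ref{dimension section}. Section \ref{last section} explains how Varj\'u's theorem follows, and shows that Baker's theorem does not extend to all transcendental bases. Before this we describe the earlier work that is closest to ours.

The sets $K_{\beta}(\alpha)$ were introduced by Persson and Reeve \cite{PR1,PR2}. Their results include the following.

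\begin{thm}[Persson and Reeve]
Let $\alpha>1$.
\begin{itemize}
\item For almost every $\beta\in(1,2)$ we have $\dim_{H}K_{\beta}(\alpha)=1/\alpha$.
\item For every $\beta\in(1,2)$ we have $\log_{2}\beta\leq\alpha\cdot\dim_{H}K_{\beta}(\alpha)\leq1$.
\end{itemize}
\end{thm}

Theorem \ref{main theorem} closes the gap in the second statement as $\alpha\to\infty$. Khintchine type results for almost every $\beta$ in certain intervals were obtained by Baker \cite{Baker2,Baker3}.

Separation is also central to the study of the Bernoulli convolution $\mu_{\beta}$, which is the law of $\lim_{n}\lambda X_{n}$. Hochman \cite{Hochman} proved that $\dim\mu_{\beta}=1$ if, for infinitely many $n$, all $2^{n}$ digit strings give sums that are $C^{-n}$ apart. He verified this \emph{exponential separation} outside a set of $\beta$ of packing dimension zero. We do not know whether it holds for every transcendental $\beta$. Mahler's bound \cite{Mahler} separates the roots of polynomials of degree $n$ with coefficients in $\{-1,0,1\}$ only by $n^{-Cn}$. Accordingly, Breuillard and Varj\'u \cite{BV1} estimated $H_{n}(r)$ at scales $r=n^{-Cn}$, and Varj\'u \cite{Varju} built on their work to prove that $\dim\mu_{\beta}=1$ for all transcendental $\beta$. Separation at the scale $n^{-Cn}$ is too weak for Theorem \ref{main theorem}, which needs an exponential scale.

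For other families of iterated function systems, exponential separation can fail in the absence of exact overlaps \cite{Baker4,BK}. The relation between dimension and an averaged form of exponential separation is discussed in \cite{BK}. The exact overlaps conjecture on the line was recently proved \cite{OpenAI,KK}. That result concerns the dimension of the limiting measure. It does not bound the scale at which the level $n$ sums separate.

Our proof has the same outline as the argument in \cite[Section 3]{BV1}. A loss of entropy produces a polynomial with a root close to $\lambda$, and a gap principle shows that this cannot happen at every scale. Bounding the Mahler measure of the approximants is an idea from \cite{Varju}, and the amplification of entropy by summing independent copies goes back to \cite{Hochman,BV2}. What is new is the class of polynomials involved. We show that a loss of entropy produces a polynomial whose Toeplitz determinant is only exponentially large. We then prove a gap principle for such polynomials in which no factor $n^{n}$ appears.

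\section{Preliminaries}
\label{preliminaries}

Logarithms are natural, and $C$ denotes an absolute constant whose value may change from line to line. We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information. Integrals over the unit circle $\mathbb{T}$ are taken with respect to the Haar probability measure.

Let $F=a\prod_{i=1}^{d}(x-\zeta_{i})$ be a non-zero polynomial, and let $\|F\|$ be the Euclidean norm of its coefficient vector. Its \emph{Mahler measure} is
$$M(F):=|a|\prod_{i=1}^{d}\max\{1,|\zeta_{i}|\}=\exp\int_{\mathbb{T}}\log|F|.$$
It is multiplicative, it is at least the modulus of the first and of the last non-zero coefficient, and it satisfies $M(F)\leq\|F\|\leq2^{d}M(F)$. The Mahler measure of an algebraic number is that of its minimal polynomial over $\mathbb{Z}$. We have $M(\lambda)=M(\beta)$. If $\beta$ is algebraic of degree $d$, then Liouville's inequality (compare \cite{Gar}) gives
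\begin{equation}
\label{Liouville}
|y-y'|\geq n^{-d}M(\beta)^{-n}\quad\textrm{for all distinct }y,y'\in L_{n}.
\end{equation}
In particular $\rho_{\beta}\leq M(\beta)$.

A \emph{lattice} is a discrete subgroup $\Lambda$ of a Euclidean space, and a \emph{sublattice} is a subgroup of any rank. We write $\det\Lambda$ for the covolume of $\Lambda$ in its span, with $\det\{0\}=1$. Only finitely many sublattices of a given lattice have determinant below a given bound. Any two sublattices satisfy
\begin{equation}
\label{submodular}
\det(\Lambda_{1}\cap\Lambda_{2})\det(\Lambda_{1}+\Lambda_{2})\leq\det\Lambda_{1}\det\Lambda_{2},
\end{equation}
see \cite{Grayson,RS}. We call $\Lambda$ \emph{$\sigma$-sparse} if $\det\Lambda'\geq\sigma^{\rank\Lambda'}$ for every sublattice $\Lambda'$. A $1$-sparse lattice of determinant $1$ is called \emph{stable}.

Regev and Stephens-Davidowitz \cite[Section 6]{RS} bounded the covering radius of a stable lattice of rank $N$ by a constant multiple of $\sqrt{N}$ times the largest isotropic constant of a convex body of dimension at most $N$. Klartag and Lehec \cite{KL} solved Bourgain's slicing problem by showing that isotropic constants are uniformly bounded. Together these results give the following theorem.

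\begin{thm}
\label{covering theorem}
There is an absolute constant $C$ such that, for every stable lattice $\Lambda$ of rank $N$, each point in the span of $\Lambda$ is within distance $C\sqrt{N}$ of $\Lambda$.
\end{thm}

We use Theorem \ref{covering theorem} only through a standard counting argument. It is essential for us that the constant below does not grow with $N$.

\begin{prop}
\label{counting prop}
There is an absolute constant $C_{0}\geq1$ such that if $\Lambda$ is a $\sigma$-sparse lattice of rank $N$ and $\tau\geq1$, then every ball of radius $\tau\sigma\sqrt{N}$ contains at most $(C_{0}\tau)^{N}$ points of $\Lambda$.
\end{prop}
\begin{proof}
We may assume that $\sigma=1$ and that $\Lambda$ spans the ambient space. The linear maps $A$ of norm at most $1$ for which $A\Lambda$ is a $1$-sparse lattice of rank $N$ form a non-empty compact set. Choose one for which $|\det A|$ is least. We claim that $A\Lambda$ is stable.

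Suppose instead that $\det(A\Lambda)>1$. By (\ref{submodular}) there is a largest sublattice $\Lambda'$ of $A\Lambda$ with determinant $1$. It is the intersection of $A\Lambda$ with its span, so its rank is less than $N$. The determinants of the sublattices not contained in $\Lambda'$ are bounded below by a constant greater than $1$. We can therefore contract the orthogonal complement of $\Lambda'$ slightly and keep the lattice $1$-sparse. This contradicts the choice of $A$.

The map $A$ sends our ball into a ball of the same radius. The Voronoi cells of $A\Lambda$ have volume $1$, and by Theorem \ref{covering theorem} they have radius at most $C\sqrt{N}$. The number of points is therefore at most the volume of a ball of radius $(\tau+C)\sqrt{N}$, which is at most $(\sqrt{2\pi e}\,(\tau+C))^{N}$.
\end{proof}

\section{Proof of Theorem \ref{separation theorem}}
\label{separation section}

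Throughout this section $\beta\in(1,2)$ and $s\geq1$ are fixed. Let $R_{n}$ be the group of integer polynomials of degree less than $n$. For $r>0$ we regard $R_{n}$ as a lattice using the Euclidean norm
$$\|P\|_{r}^{2}:=\|P\|^{2}+\frac{P(\lambda)^{2}}{r^{2}}.$$
Our first two lemmas describe what happens when this lattice is sparse and when it is not.

\begin{lemma}
\label{entropy lemma}
Let $\sigma\geq2$ and $r>0$. If $R_{2n}$ is $\sigma$-sparse for $\|\cdot\|_{r}$, then $H_{n}(r)\geq(\log2-C/\sigma)n-1$.
\end{lemma}
\begin{proof}
Let $G$ be a standard Gaussian variable independent of the digits, and put
$$v_{j}:=\mathbb{E}\Var(\xi_{j}\mid X_{j+1}+rG).$$
This sequence is non-decreasing. Indeed, revealing $\xi_{0}$ and rescaling shows that
$$v_{j}\geq\mathbb{E}\Var(\xi_{j-1}\mid X_{j}+\beta rG)\geq v_{j-1},$$
where the second inequality holds because $\beta rG$ is distributed as $rG$ plus independent noise.

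We next bound $v_{n}$. Put $N:=2n$ and $K:=\lfloor\sigma^{2}\rfloor$. Take $K$ independent copies $(\xi^{(k)},G^{(k)})$ of the digits and the noise, and let $Y$ be the vector with entries $Y^{(k)}:=X_{N}^{(k)}+rG^{(k)}$. Consider the random polynomial
$$Z:=\sum_{j=0}^{N-1}Z_{j}x^{j}\in R_{N},\qquad Z_{j}:=\sum_{k=1}^{K}\xi_{j}^{(k)}.$$
We estimate $H(Z\mid Y)$ in two ways.

Embed $R_{N}$ isometrically in $\mathbb{R}^{N+1}$ by sending $P$ to its coefficients followed by $P(\lambda)/r$. The point $(K/2,\ldots,K/2,\sum_{k}Y^{(k)}/r)$ is determined by $Y$, and its mean square distance from $Z$ is $KN/4+K\leq\sigma^{2}N$. Let $\tau$ be the least positive integer for which this distance is at most $\tau\sigma\sqrt{N}$. Then $\mathbb{E}\tau\leq2$, and hence $H(\tau)\leq2\log2$. By Proposition \ref{counting prop} and Jensen's inequality,
\begin{equation}
\label{entropy upper}
H(Z\mid Y)\leq H(\tau)+N\,\mathbb{E}\log(C_{0}\tau)\leq Cn.
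\end{equation}

For the lower bound, let $\mathcal{F}_{j}$ be generated by $Y$ and all digits $\xi_{i}^{(k)}$ with $i>j$. The chain rule gives $H(Z\mid Y)\geq\sum_{j}H(Z_{j}\mid\mathcal{F}_{j})$. Given $\mathcal{F}_{j}$, the variable $Z_{j}$ is a sum of independent Bernoulli variables with parameters $p_{1},\ldots,p_{K}$. These parameters are themselves independent and identically distributed, and $\mathbb{E}\,p_{k}(1-p_{k})=v_{j}$. Put $V:=\sum_{k}p_{k}(1-p_{k})$. The conditional characteristic function of $Z_{j}$ has modulus at most $\exp(-2V\theta^{2}/\pi^{2})$ for $|\theta|\leq\pi$. By Fourier inversion each conditional probability is at most $V^{-1/2}$, so the conditional entropy is at least $\frac12\log V$.

The variable $V$ has mean $Kv_{j}$ and variance at most $Kv_{j}/4$. If $Kv_{j}\geq2$, then Chebyshev's inequality gives $V\geq Kv_{j}/2$ with probability at least $1/2$. Thus
$$H(Z_{j}\mid\mathcal{F}_{j})\geq\tfrac14\log(Kv_{j}/2),$$
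and this is trivially true when $Kv_{j}<2$. Summing over $n\leq j<2n$, and using monotonicity and (\ref{entropy upper}), we find that $\log(Kv_{n}/2)\leq C$. Hence $v_{j}\leq C/\sigma^{2}$ for all $j\leq n$.

A Bernoulli variable with parameter $p$ has entropy at most $C\sqrt{p(1-p)}$. Writing $\xi:=(\xi_{0},\ldots,\xi_{n-1})$, the chain rule now gives
$$H(\xi\mid X_{n}+rG)=\sum_{j=0}^{n-1}H(\xi_{j}\mid X_{j+1}+rG)\leq C\sum_{j=0}^{n-1}\sqrt{v_{j}}\leq\frac{Cn}{\sigma}.$$
Finally, given $\lfloor X_{n}/r\rfloor$ the variable $X_{n}/r$ has variance at most $1/4$. The capacity bound for the Gaussian channel therefore yields
$$n\log2-\frac{Cn}{\sigma}\leq I(\xi;X_{n}+rG)\leq H_{n}(r)+\frac12\log\frac54.\qedhere$$
\end{proof}

For a non-zero $F\in\mathbb{Z}[x]$ let $\Delta_{k}(F)$ be the determinant, for the norm $\|\cdot\|$, of the lattice $F\cdot R_{k}$. Its square is the $k\times k$ Toeplitz determinant with symbol $|F|^{2}$. We say that $F$ is \emph{$n$-rigid} if $F(0)\neq0$, $\deg F<n$, and
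$$\Delta_{k}(F)\leq e^{sk}\quad\textrm{for some integer }k\textrm{ with }n<k<3n.$$

If the lowest non-zero coefficient of a real polynomial $Q$ is $1$, then $\|FQ\|\geq M(FQ)\geq M(F)$. By the Gram--Schmidt process it follows that $\Delta_{k}(F)\geq M(F)^{k}$. Moreover, if $F(0)\neq0$, then $M(F)=|F(0)|\prod_{|\zeta|<1}|\zeta|^{-1}$, where the product is over the roots of $F$. Put
$$B:=\{z\in\mathbb{C}:|z|\leq\sqrt{\lambda}\},\qquad J:=\frac{2s}{\log\beta}.$$
Counting roots with multiplicity, we have shown that
\begin{equation}
\label{rigid facts}
\textrm{an $n$-rigid polynomial $F$ has $M(F)\leq e^{s}$ and at most $J$ roots in $B$.}
\end{equation}

\begin{lemma}
\label{rigid lemma}
If $R_{n}$ is not $e^{s}$-sparse for $\|\cdot\|_{r}$, then there is an $n$-rigid polynomial $F$ such that $|F(\lambda)|\leq r(2e^{3s})^{n}M(F)$.
\end{lemma}
\begin{proof}
For a subgroup $\Lambda\subseteq\mathbb{Z}[x]$ of finite rank, write $\det\Lambda$ and $\det_{r}\Lambda$ for its determinants with respect to $\|\cdot\|$ and $\|\cdot\|_{r}$. Let $\ell(\Lambda)$ be the norm of the functional $P\mapsto P(\lambda)$ on the real span of $\Lambda$, with respect to $\|\cdot\|$. The two Gram matrices differ by a matrix of rank at most one, and so
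\begin{equation}
\label{rank one}
{\det}_{r}\Lambda=\det\Lambda\cdot\Big(1+\frac{\ell(\Lambda)^{2}}{r^{2}}\Big)^{1/2}.
\end{equation}
Put $g(\Lambda):=\log\det_{r}\Lambda-s\rank\Lambda$. By (\ref{submodular}),
\begin{equation}
\label{g submodular}
g(\Lambda+\Lambda')+g(\Lambda\cap\Lambda')\leq g(\Lambda)+g(\Lambda').
\end{equation}
Hence the sublattices of $R_{m}$ that minimise $g$ are closed under sums. Let $\Lambda_{m}$ be the largest of them, as in the construction of the canonical filtration \cite{Grayson}. It is the intersection of $R_{m}$ with its span, and $g(\Lambda_{m})\leq g(\{0\})=0$. By hypothesis $\Lambda_{n}\neq\{0\}$.

We claim that
\begin{equation}
\label{inclusion}
\Lambda_{m}+x\Lambda_{m}\subseteq\Lambda_{m+1}.
\end{equation}
Call $\Lambda$ \emph{minimal} if $g(\Lambda)\leq g(\Lambda')$ for every sublattice $\Lambda'$ of $\Lambda$. If $\Lambda\subseteq R_{m+1}$ is minimal, then (\ref{g submodular}) gives $g(\Lambda+\Lambda_{m+1})\leq g(\Lambda_{m+1})$, and so $\Lambda\subseteq\Lambda_{m+1}$. The lattice $\Lambda_{m}$ is minimal by definition. Multiplication by $x$ preserves $\det$ and multiplies $\ell$ by $\lambda$. By (\ref{rank one}), the difference $g(x\Lambda)-g(\Lambda)$ is therefore a decreasing function of $\ell(\Lambda)$. For $\Lambda'\subseteq\Lambda_{m}$ we have $\ell(\Lambda')\leq\ell(\Lambda_{m})$, and thus
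$$g(x\Lambda_{m})-g(x\Lambda')\leq g(\Lambda_{m})-g(\Lambda')\leq0.$$
So $x\Lambda_{m}$ is also minimal, which proves (\ref{inclusion}).

For $m\geq n$, comparing degrees shows that $\Lambda_{m}+x\Lambda_{m}$ has larger rank than $\Lambda_{m}$. Hence $m-\rank\Lambda_{m}$ is non-increasing for $m\geq n$, and takes values in $\{0,\ldots,n-1\}$. There is therefore an $m$ with $2n\leq m<3n$ and $\rank\Lambda_{m+1}=\rank\Lambda_{m}+1$. Let $k$ be the rank of $\Lambda_{m}$, so that $m-k<n$ and $n<k<3n$. The rational span $V$ of $\Lambda_{m}$ satisfies $\dim(V+xV)=k+1$.

It is a classical fact that such a space has a basis of the form $F,xF,\ldots,x^{k-1}F$. For $k=1$ this is clear. For $k\geq2$, the space $V':=\{P\in V:xP\in V\}$ has dimension $k-1$. The space $V'+xV'$ is contained in $V$ and is strictly larger than $V'$, so it equals $V$. The fact follows by applying induction to $V'$.

Choose $F$ to be a primitive integer polynomial. Then $\deg F\leq m-k<n$, and $\Lambda_{m}=F\cdot R_{k}$ by Gauss's lemma. Since $g(\Lambda_{m})\leq0$ and $\det\Lambda_{m}\geq1$, equation (\ref{rank one}) gives
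$$\Delta_{k}(F)\leq e^{sk}\quad\textrm{and}\quad\frac{|F(\lambda)|}{\|F\|}\leq\ell(\Lambda_{m})\leq re^{3sn}.$$
Write $F=x^{j}F_{1}$ with $F_{1}(0)\neq0$. Then $F_{1}$ is $n$-rigid and
$$|F_{1}(\lambda)|\leq2^{j}re^{3sn}\|F_{1}\|\leq r(2e^{3s})^{n}M(F_{1}).\qedhere$$
\end{proof}

Our next goal is a gap principle for the roots of rigid polynomials. For real Lipschitz functions $f,g$ on $\mathbb{T}$ define
\begin{equation}
\label{Douglas}
\langle f,g\rangle:=\sum_{l\in\mathbb{Z}}|l|\,\hat{f}(l)\overline{\hat{g}(l)}=\int_{\mathbb{T}}\int_{\mathbb{T}}\frac{(f(w)-f(w'))(g(w)-g(w'))}{|w-w'|^{2}}\,dw\,dw'.
\end{equation}
If $f$ is smooth then $\langle f,g\rangle=\int g\,\mathcal{D}f$, where $\mathcal{D}$ multiplies the $l$-th Fourier coefficient by $|l|$.

For $\zeta\in\mathbb{C}$ put $\zeta^{*}:=\zeta$ if $|\zeta|\leq1$, and $\zeta^{*}:=1/\overline{\zeta}$ otherwise. Fix $\omega\in(0,1)$. To a non-zero polynomial $F$ we associate the smooth function
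$$u_{F}(w):=\sum_{F(\zeta)=0}\log|1-\omega\overline{\zeta^{*}}w|,\qquad w\in\mathbb{T}.$$
It is the convolution of $\log|F|-\log M(F)$ with the Poisson kernel of radius $\omega$, and $u_{FG}=u_{F}+u_{G}$. For $|a|<1$ we have $\log|1-\overline{a}w|=-\mathrm{Re}\sum_{l\geq1}(\overline{a}w)^{l}/l$. The operator $\mathcal{D}$ sends this function to $\frac12(1-p_{a})$, where $p_{a}\geq0$ is the Poisson kernel at $a$. It follows that
\begin{equation}
\label{energy identities}
\mathcal{D}u_{F}\leq\frac{\deg F}{2},\qquad\exp(-2\langle u_{F},u_{G}\rangle)=\prod_{F(\zeta)=0}\ \prod_{G(\eta)=0}|1-\omega^{2}\overline{\zeta^{*}}\eta^{*}|.
\end{equation}

\begin{lemma}
\label{Toeplitz lemma}
If $F$ is $n$-rigid, then there is a real trigonometric polynomial $\varphi$ such that
$$\|u_{F}-\varphi\|_{L^{1}}\leq6s\quad\textrm{and}\quad\langle\varphi,\varphi\rangle\leq9sn.$$
\end{lemma}
\begin{proof}
Let $k$ be as in the definition of rigidity. Heine's formula for Toeplitz determinants reads
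$$\Delta_{k}(F)^{2}=\frac{1}{k!}\int_{\mathbb{T}^{k}}\prod_{i\neq j}|w_{i}-w_{j}|\prod_{j=1}^{k}|F(w_{j})|^{2}\,dw.$$
Let $f$ be a real measurable function on $\mathbb{T}$ with $|f|\leq1$ and $\int f=0$, and put $E(f):=\sum_{l\neq0}|\hat{f}(l)|^{2}/|l|$. Let $p$ be the convolution of $1+f/2$ with the Poisson kernel of radius $\omega$. It is a probability density with values in $[\frac12,\frac32]$.

Cut $\mathbb{T}$ into arcs $A_{1},\ldots,A_{k}$, each of mass $1/k$ for $p$. Each arc has diameter at most $4\pi/k$. The integrand in Heine's formula is symmetric, so $\Delta_{k}(F)^{2}$ is at least its integral over $A_{1}\times\cdots\times A_{k}$. Let $w_{1},\ldots,w_{k}$ be independent, with $w_{j}$ having density $kp$ on $A_{j}$. By Jensen's inequality,
$$2\log\Delta_{k}(F)\geq\sum_{i\neq j}\mathbb{E}\log|w_{i}-w_{j}|+2k\int p\log|F|-k\log\frac{3k}{2}.$$
Adding and subtracting the diagonal terms, we see that the first sum is at least
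$$k^{2}\iint\log|w-w'|\,p(w)p(w')\,dw\,dw'-k\log\frac{4\pi}{k}.$$
The double integral equals $-\sum_{l\neq0}|\hat{p}(l)|^{2}/(2|l|)$, which is at least $-E(f)/8$. Also $2\int p\log|F|=2\log M(F)+\int u_{F}f\geq\int u_{F}f$. Since $\log6\pi<3$, we conclude that
\begin{equation}
\label{dual bound}
k\int u_{F}f-\frac{k^{2}}{8}E(f)\leq(2s+3)k.
\end{equation}

Now consider
$$\Phi(\varphi,f):=k\int(u_{F}-\varphi)f+2\langle\varphi,\varphi\rangle,$$
where $\varphi$ ranges over real trigonometric polynomials and $f$ over the unit ball of real $L^{\infty}(\mathbb{T})$. If $\int f\neq0$, then $\inf_{\varphi}\Phi(\varphi,f)=-\infty$. If $\int f=0$, then minimising over each Fourier coefficient shows that $\inf_{\varphi}\Phi(\varphi,f)$ is the left hand side of (\ref{dual bound}). The function $\Phi$ is convex in $\varphi$. It is affine and weak-$*$ continuous in $f$, and $f$ ranges over a weak-$*$ compact convex set. The minimax theorem \cite{Fan} therefore gives
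$$\inf_{\varphi}\big(k\|u_{F}-\varphi\|_{L^{1}}+2\langle\varphi,\varphi\rangle\big)=\inf_{\varphi}\sup_{f}\Phi=\sup_{f}\inf_{\varphi}\Phi\leq(2s+3)k<6sk.$$
As $k<3n$, the lemma follows.
\end{proof}

\begin{lemma}
\label{energy lemma}
Let $u,v,\varphi$ be smooth real functions on $\mathbb{T}$. If $\mathcal{D}u\leq D$ and $\mathcal{D}v\leq D$, then
$$-\langle u,v\rangle\leq D\|u-v-\varphi\|_{L^{1}}+\tfrac14\langle\varphi,\varphi\rangle.$$
\end{lemma}
\begin{proof}
Let $h_{+}$ and $h_{-}$ be the positive and negative parts of $u-v-\varphi$. Then $(u+h_{-})-(v+h_{+})=\varphi$. Any $f$ and $g$ satisfy $\langle f,g\rangle\geq-\frac14\langle f-g,f-g\rangle$, so
$$-\tfrac14\langle\varphi,\varphi\rangle\leq\langle u+h_{-},v+h_{+}\rangle=\langle u,v\rangle+\int h_{+}\mathcal{D}u+\int h_{-}\mathcal{D}v+\langle h_{-},h_{+}\rangle.$$
The two integrals add up to at most $D\|u-v-\varphi\|_{L^{1}}$. The last term is at most $0$ by the double integral in (\ref{Douglas}), because $h_{\pm}\geq0$ and $h_{+}h_{-}=0$.
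\end{proof}

Lemma \ref{energy lemma} depends only on the difference $u-v$. This will let us cancel common factors of two rigid polynomials without knowing that the remaining factors are rigid.

\begin{prop}
\label{gap prop}
Let $F$ be $n$-rigid and let $G$ be $2n$-rigid. Suppose that $\zeta_{0}\in B$ is a root of $F$, and that $\eta_{0}\in B$ is a root of $G$ but not of $F$. Then
$$|\zeta_{0}-\eta_{0}|\geq(1-\lambda)\exp(-260J^{2}sn).$$
\end{prop}
\begin{proof}
Put $b:=\lfloor J\rfloor+1\leq2J$. Divide $G$ and $F^{b}$ by their greatest common divisor in $\mathbb{Z}[x]$, and call the quotients $P$ and $Q$. Then $P(\eta_{0})=0$. By (\ref{rigid facts}) the multiplicity of $\zeta_{0}$ as a root of $G$ is less than $b$, so $Q(\zeta_{0})=0$. Moreover,
$$p:=\deg P<2n,\qquad q:=\deg Q<bn,\qquad M(P)\leq e^{s},\qquad M(Q)\leq e^{bs}.$$

Take $\omega=e^{-1/n}$. Considering separately the points inside and outside the unit circle, one checks that for all $\zeta,\eta\in\mathbb{C}$
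$$|\zeta-\eta|\leq\max\{1,|\zeta|\}\max\{1,|\eta|\}\,|1-\overline{\zeta^{*}}\eta^{*}|.$$
For our particular pair we have $|1-\overline{\zeta_{0}}\eta_{0}|\geq1-\lambda$, so this bound may be multiplied by $|\zeta_{0}-\eta_{0}|/(1-\lambda)$. Also $|1-z|\leq\omega^{-1}|1-\omega^{2}z|$ whenever $|z|\leq1$, since
$$|1-\omega^{2}z|^{2}-\omega^{2}|1-z|^{2}=(1-\omega^{2})(1-\omega^{2}|z|^{2}).$$
The resultant of $P$ and $Q$ is a non-zero integer. Multiplying the above estimates over all pairs of roots, and using (\ref{energy identities}), we obtain
\begin{equation}
\label{resultant}
1\leq|\Res(P,Q)|\leq M(P)^{q}M(Q)^{p}\,\omega^{-pq}\exp(-2\langle u_{P},u_{Q}\rangle)\frac{|\zeta_{0}-\eta_{0}|}{1-\lambda}.
\end{equation}
Here $M(P)^{q}M(Q)^{p}\omega^{-pq}\leq e^{5bsn}$.

Let $\varphi_{F}$ and $\varphi_{G}$ be given by Lemma \ref{Toeplitz lemma}, and put $\varphi:=\varphi_{G}-b\varphi_{F}$. Since $u_{P}-u_{Q}=u_{G}-bu_{F}$, we have
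$$\|u_{P}-u_{Q}-\varphi\|_{L^{1}}\leq12bs\quad\textrm{and}\quad\langle\varphi,\varphi\rangle\leq18(1+b)^{2}sn\leq72b^{2}sn.$$
By (\ref{energy identities}) we may apply Lemma \ref{energy lemma} with $D=bn$. This gives $-2\langle u_{P},u_{Q}\rangle\leq60b^{2}sn$. Substituting into (\ref{resultant}) yields $|\zeta_{0}-\eta_{0}|\geq(1-\lambda)\exp(-65b^{2}sn)$, and $b\leq2J$ completes the proof.
\end{proof}

We can now prove the separation theorem.

\begin{proof}[Proof of Theorem \ref{separation theorem}]
Put $T_{0}:=T/2$, and note that $T_{0}=625J^{3}s$. Let $n_{j}:=2^{j}$ and $r_{j}:=e^{-T_{0}n_{j}}$. The proof has three parts.

\medskip
\noindent\textbf{(1) Reduction to sparseness.}
\medskip

Suppose that $R_{n_{j}}$ is $e^{s}$-sparse for $\|\cdot\|_{r_{j}}$ for infinitely many $j$. For such a $j$ put $n:=n_{j}/2$, so that $r_{j}=e^{-Tn}$. Lemma \ref{entropy lemma} gives
$$H_{n}(e^{-Tn})\geq(\log2-Ce^{-s})n-1.$$
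The variable $\lfloor X_{n}/r_{j}\rfloor$ takes at least $\exp H_{n}(r_{j})$ values, and at least a third of these lie in a single residue class modulo $3$. For each value in this class choose a corresponding value of $\lambda X_{n}$. The chosen level $n$ sums are pairwise more than $2\lambda r_{j}>r_{j}$ apart. Both conclusions of the theorem follow, with $C_{1}=C+1$, once $j$ is large.

From now on we assume that $R_{n_{j}}$ is not $e^{s}$-sparse for $\|\cdot\|_{r_{j}}$ for any large $j$, and we seek a contradiction.

\medskip
\noindent\textbf{(2) Finding roots close to $\lambda$.}
\medskip

By Lemma \ref{rigid lemma} there are $n_{j}$-rigid polynomials $F_{j}$ satisfying
$$\prod_{F_{j}(\zeta)=0}\frac{|\lambda-\zeta|}{\max\{1,|\zeta|\}}=\frac{|F_{j}(\lambda)|}{M(F_{j})}\leq r_{j}(2e^{3s})^{n_{j}}.$$
Each root outside $B$ contributes a factor of at least $\sqrt{\lambda}-\lambda\geq(\log\beta)/6$. Since $3s+\log(12/\log\beta)\leq T_{0}/2$, the product over the roots in $B$ is at most $e^{-T_{0}n_{j}/2}$. By (\ref{rigid facts}) this product has at most $J$ factors. Let $\zeta_{j}$ be a root of $F_{j}$ that is nearest to $\lambda$. Then
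\begin{equation}
\label{close root}
|\lambda-\zeta_{j}|\leq\exp\Big(-\frac{T_{0}n_{j}}{2J}\Big)\leq\exp(-312J^{2}sn_{j}).
\end{equation}
In particular $\zeta_{j}\in B$ for large $j$. Furthermore $\zeta_{j}\neq\lambda$. Otherwise $\beta$ would be algebraic with $M(\beta)\leq M(F_{j})\leq e^{s}$, contrary to our hypothesis.

\medskip
\noindent\textbf{(3) Applying the gap principle.}
\medskip

The distances $|\lambda-\zeta_{j}|$ are positive and tend to zero. Hence $|\lambda-\zeta_{j+1}|<|\lambda-\zeta_{j}|$ for infinitely many $j$. For such a $j$, the choice of $\zeta_{j}$ shows that $\zeta_{j+1}$ is not a root of $F_{j}$. Proposition \ref{gap prop} and (\ref{close root}) now give
$$(1-\lambda)\exp(-260J^{2}sn_{j})\leq|\zeta_{j}-\zeta_{j+1}|\leq2\exp(-312J^{2}sn_{j}).$$
This is false for large $j$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Garsia corollary}]
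Choose $s$ so large that $2\exp(-C_{1}e^{-s})\geq2-\varepsilon$, and put $C:=\exp(10^{4}s^{4}/\log^{3}(1+\delta))$. If $\beta$ is algebraic with $M(\beta)\leq e^{s}$, then by (\ref{Liouville}) the whole of $L_{n}$ will do for large $n$. In all other cases we apply Theorem \ref{separation theorem}.
\end{proof}

\section{Proofs of Theorems \ref{main theorem} and \ref{algebraic theorem}}
\label{dimension section}

In view of (\ref{upper}) only the lower bounds need proof. Both come from the following lemma, a Cantor set construction of the kind familiar from mass transference arguments.

\begin{lemma}
\label{Cantor lemma}
Let $\alpha\geq\log_{2}\beta$, $t\in(0,1)$, $\theta>0$ and $\kappa>\theta/((1-t)\log\beta)$. Put $\gamma:=2^{(1+\kappa)\alpha}$. Suppose that for infinitely many $n$ there is a probability measure $\eta$ on $L_{n}$ such that
\begin{equation}
\label{Frostman}
\eta(I)\leq e^{\theta n}|I|^{t}\quad\textrm{for every interval $I$ with }\gamma^{-n}\leq|I|\leq1.
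\end{equation}
Then $\dim_{H}W_{\beta}(\alpha)\geq t$.
\end{lemma}
\begin{proof}
Let $\tilde{\eta}$ be the convolution of $\eta$ with the uniform measure on $[0,\gamma^{-n}]$. It is supported in $I_{\beta}$, because $\gamma\geq\beta$. Its density is at most $e^{\theta n}\gamma^{n(1-t)}$. Together with (\ref{Frostman}), this shows that $\tilde{\eta}(I)\leq e^{\theta n}|I|^{t}$ for all intervals $I$.

We construct probability measures $\nu_{k}$ with bounded densities, supported on a decreasing sequence of sets $E_{k}$. Each $E_{k}$ will be a finite union of non-degenerate closed intervals. Let $\nu_{0}$ be the uniform measure on $E_{0}:=I_{\beta}$.

Suppose that $\nu_{k}$ has been constructed and has density at most $D_{k}$. Take a large $n$ as in the hypothesis, and put $m:=\lfloor\kappa n\rfloor$ and $h:=\lambda^{m}/(\beta-1)$. Cut the components of $E_{k}$ into tiles with lengths between $2h$ and $4h$. Applying (\ref{prefix}) to its midpoint shows that each tile contains an interval $y+\lambda^{m}I_{\beta}$ with $y\in L_{m}$. To obtain $\nu_{k+1}$, redistribute the mass of each tile according to the image of $\tilde{\eta}$ under the map $z\mapsto y+\lambda^{m}z$. The support $E_{k+1}$ of $\nu_{k+1}$ is a union of intervals with left endpoints in $L_{m+n}$ and with length $\lambda^{m}\gamma^{-n}\leq2^{-\alpha(m+n)}$.

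Let $I$ be an interval. The tiles contained in $I$ keep their mass, and at most two other tiles meet $I$ in a set of positive length. Therefore
$$\nu_{k+1}(I)\leq\nu_{k}(I)+8hD_{k}e^{\theta n}(\beta^{m}|I|)^{t}=\nu_{k}(I)+\frac{8D_{k}}{\beta-1}\lambda^{(1-t)m}e^{\theta n}|I|^{t}.$$
By the condition on $\kappa$, we can choose $n>k$ so large that the last term is at most $2^{-k}|I|^{t}$.

Any weak limit $\nu$ of the $\nu_{k}$ is supported on $\bigcap_{k}E_{k}\subseteq W_{\beta}(\alpha)$. It satisfies $\nu(I)\leq3|I|^{t}$ for all open intervals $I$. The mass distribution principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic theorem}]
Fix $\kappa>0$ and put $\gamma:=2^{(1+\kappa)\alpha}>M(\beta)$. Then $t:=\log\rho_{\beta}/\log\gamma$ lies in $(0,1)$. Fix $\theta>0$ smaller than $\kappa(1-t)\log\beta$. In this proof the implied constants may depend on $\beta$, $\gamma$ and $\theta$.

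Let $\eta$ be the uniform measure on $L_{n}$. Given an interval $I$ with $\gamma^{-n}\leq|I|\leq1$, let $m\in\{0,\ldots,n\}$ be the largest integer with $|I|\leq\gamma^{-m}$. We have $L_{n}=L_{m}+\lambda^{m}L_{n-m}$, where $L_{0}:=\{0\}$. By (\ref{Liouville}), each translate of $I$ contains $O(1)$ points of $L_{m}$. Thus
$$|L_{n}\cap I|=O(|L_{n-m}|)=O\big(\rho_{\beta}^{n-m}e^{\theta n/2}\big).$$
As $|L_{n}|\geq\rho_{\beta}^{n}$ and $\rho_{\beta}^{-m}\leq(\gamma|I|)^{t}$, we obtain (\ref{Frostman}) for all large $n$. Lemma \ref{Cantor lemma} gives
$$\dim_{H}W_{\beta}(\alpha)\geq\frac{\log_{2}\rho_{\beta}}{(1+\kappa)\alpha},$$
and we let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Put $s:=\alpha^{1/4}(\log\beta)/15$, so that the error term in the theorem is $Ce^{-s}/\log\beta$. If $s<1$, there is nothing to prove provided that $C\geq e$. If $\beta$ is algebraic with $M(\beta)\leq e^{s}$, then $M(\beta)\leq2^{\alpha}$ and Theorem \ref{algebraic theorem} applies. We may therefore assume that we are in the situation of Theorem \ref{separation theorem}.

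Let $T$ and $\varepsilon$ be as in that theorem. Our choice of $s$ ensures that $\alpha\geq3T/\log\beta$. For infinitely many $n$ there is a set of at least $2^{n}e^{-\varepsilon n}$ points of $L_{n}$ that are pairwise more than $e^{-Tn}$ apart. Let $\eta$ be the uniform measure on this set. Then
\begin{equation}
\label{small scales}
\eta(I)\leq2^{-n}e^{\varepsilon n}\quad\textrm{whenever }|I|\leq e^{-Tn}.
\end{equation}

For longer intervals a crude bound is enough. Let $l$ be the least integer with $\beta^{l}\geq3$, so that $\beta^{l}<6$. Suppose that $jl\leq n$. Two distinct digit strings of length $n$ that agree outside the positions $l,2l,\ldots,jl$ have sums at least $\lambda^{jl}/2$ apart. Hence an interval of length less than $\lambda^{jl}/2$ contains the sums of at most $2^{n-j}\leq2^{n}\lambda^{jl/3}$ strings. Taking the largest admissible $j\geq0$, we find that every interval $I$ satisfies
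\begin{equation}
\label{large scales}
\eta(I)\leq3e^{\varepsilon n}\max\{|I|,\lambda^{n}\}^{1/3}.
\end{equation}

We apply Lemma \ref{Cantor lemma} with
$$\theta:=2\varepsilon,\qquad\kappa:=\frac{4\varepsilon}{\log\beta},\qquad t:=\frac{1}{(1+\kappa)\alpha}.$$
Then $t\leq1/3$, so the condition on $\kappa$ is satisfied. We also have $\gamma^{-nt}=2^{-n}$ and $\lambda^{n/3}\leq e^{-Tnt}$. For $\gamma^{-n}\leq|I|\leq e^{-Tn}$, the bound (\ref{Frostman}) follows from (\ref{small scales}). For $e^{-Tn}\leq|I|\leq1$ it follows from (\ref{large scales}), once $n$ is large. Therefore
$$\alpha\cdot\dim_{H}W_{\beta}(\alpha)\geq\frac{1}{1+\kappa}\geq1-\frac{4C_{1}e^{-s}}{\log\beta}\geq\log_{2}\rho_{\beta}-\frac{4C_{1}e^{-s}}{\log\beta}.\qedhere$$
\end{proof}

\section{Final comments}
\label{last section}

We first explain how Theorem \ref{separation theorem} relates to the dimension of Bernoulli convolutions. Hochman \cite[Theorem 1.3]{Hochman} proved that if $\dim\mu_{\beta}<1$, then for every $T>\log\beta$
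$$\lim_{n\to\infty}\frac{H_{n}(e^{-Tn})}{n}=\dim\mu_{\beta}\cdot\log\beta<\log2.$$
For transcendental $\beta$ this contradicts Theorem \ref{separation theorem} when $s$ is large. We thus recover the theorem of Varj\'u \cite{Varju}. Full dimension says that $H_{n}(\beta^{-n})$ is asymptotic to $n\log\beta$, and Theorem \ref{separation theorem} locates almost all of the remaining entropy at exponentially small scales.

Our method does not remove the error term from Theorem \ref{main theorem}. The lattice $R_{n}$ with $r=e^{-Tn}$ has determinant comparable to $e^{Tn}$, so it cannot be much better than $e^{T}$-sparse. For fixed $T$, Lemma \ref{entropy lemma} therefore always loses a fixed amount of entropy per digit. Conjecture \ref{conjecture} needs a further idea. It remains open for $\beta=3/2$ in the range $1\leq\alpha<\log_{2}3$, which Theorem \ref{algebraic theorem} does not cover.

Finally, one may ask whether the absence of exact overlaps implies the conclusion of Baker's theorem \cite{Baker}, namely that $W_{\beta}(\Psi)$ has full measure in $I_{\beta}$ whenever $\sum_{n}2^{n}\Psi(n)=\infty$. The following example shows that it does not.

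\begin{example}
Choose integers $n_{k}\geq8^{k+3}$ with $n_{k+1}\geq10n_{k}$. The power series
$$f(x):=1-x-x^{2}+\sum_{k=1}^{\infty}x^{n_{k}}$$
has a zero $\lambda\in(0.6,0.62)$. Different sequences $(n_{k})$ give different zeros, so we may assume that $\beta=1/\lambda$ is transcendental. Let $f_{k}$ be the partial sum of $f$ ending with $x^{n_{k}}$. It has $w:=k+3$ terms, and $|f_{k}(\lambda)|\leq3\lambda^{n_{k+1}}$.

Given a large $n$, choose $k$ with $1.1n_{k}\leq n<1.1n_{k+1}$. Then $2^{w}\leq n^{1/3}$. If $0.95n\leq j+n_{k}\leq n$, then the exponents of $x^{j}f_{k}$ lie in $[1,n]$ and $j+n_{k+1}\geq1.75n$. Consequently $|\lambda^{j}f_{k}(\lambda)|\leq3(0.45)^{n}$. Among these polynomials $x^{j}f_{k}$ we can select at least $n/(21w^{2})$ with disjoint supports.

Say that a digit string \emph{matches} a selected polynomial if it has the digit $1$ at each positive coefficient and the digit $0$ at each negative coefficient. Subtracting from a string all the polynomials that it matches gives a string that matches none. This changes its sum by at most $3n(0.45)^{n}$. For large $n$, the number of strings that match none is at most
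$$2^{n}(1-2^{-w})^{n/(21w^{2})}\leq2^{n}e^{-\sqrt{n}}.$$
Hence $L_{n}+[0,2^{-n}]$ has Lebesgue measure at most $2e^{-\sqrt{n}}$. By the Borel--Cantelli lemma, $W_{\beta}(\Psi)$ is a null set for $\Psi(n)=2^{-n}$. Nevertheless, Theorem \ref{main theorem} shows that $\alpha\cdot\dim_{H}W_{\beta}(\alpha)\to1$ as $\alpha\to\infty$.
\end{example}

\end{document}
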